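\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{\bf Exact Joint Moments and the Limits of $p$-Value Calculation for Generalized Fisher's Combination Tests Under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Analytic calibration of Fisher type tests under Gaussian dependence uses a series, due to Zhang and Wu, for the covariance of two transformed $p$-values. We extend this series to joint moments of every order $m$. The new series involves only univariate integrals. It converges absolutely for every correlation matrix, singular or not, with a truncation error that is uniform in the correlations. It is an expansion around the variance $m/2$, and for two-sided $p$-values we show that neither this variance nor the error rate can be reduced. The same expansion gives the null distribution. We then ask whether small test $p$-values can be calculated in polynomial time with a guaranteed relative error. For each fixed number of degrees of freedom $d\ge1$, unless the statistic is a quadratic form, the problem is NP-hard even up to an exponentially large factor. For one-sided $p$-values with nonnegative correlations, we give a randomized polynomial-time algorithm that works at every significance level.
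\end{abstract}

\section{Introduction}

A combination test merges $p$-values $P_1,\dots,P_n$ into one statistic for a global null hypothesis. The standard example is $T_F=-2\sum_i\log P_i$ (Fisher, 1925), which follows $\chi^2_{2n}$ under independence. In meta-analysis and genetic association studies the inputs are often dependent. A common model derives them from
\begin{equation}\label{gmm}
H_0:\quad Z=(Z_1,\dots,Z_n)'\sim N(0,\Sigma),
\end{equation}
where $\Sigma=(\sigma_{ij})$ is a known correlation matrix. With $F_d$ denoting the $\chi^2_d$ distribution function, $P_i=1-F(Z_i)$, where
\begin{equation}\label{sides}
\text{one-sided: }F(z)=\Phi(z);\qquad\text{two-sided: }F(z)=F_1(z^2).
\end{equation}

Brown (1975) and Kost and McDermott (2002) approximated the law of $T_F$ by matching two moments. Zhang and Wu (2020) considered the GFisher family of weighted sums of $T_i=F_{d_i}^{-1}(1-P_i)$. Their Theorem 1 is the exact formula
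\begin{equation}\label{zw}
\Cov(T_i,T_j)=\sum_{k\ge1}\frac{\sigma_{ij}^k}{k!}I_i(k)I_j(k),\qquad
I_i(k)=\int F_{d_i}^{-1}(F(z))H_k(z)\phi(z)\,dz,
\end{equation}
where $H_k$ is the probabilists' Hermite polynomial. Their simulations show that two moments are inadequate at small significance levels and that skewness and kurtosis help greatly. Having no analogue of (\ref{zw}) for these moments, they used simulation or a surrogate, and they listed an analytic method for one-sided inputs as an open problem.

The obvious candidate is the multivariate Mehler formula of Kibble (1945) and Slepian (1972), or the related diagram formula. These yield convergent moment expansions under weak correlation (Taqqu, 1977) and finite formulas for products of Hermite polynomials (see Lyman, 2026, for recent work). However, Harris and Soms (1980) showed that the corresponding series for orthant probabilities can diverge at moderate correlations. We show that it also diverges for the third and fourth moments of two-sided Fisher summands. A free scale parameter is a known remedy for expansions of this kind; see Royen (1991) for the multivariate chi-square distribution. For nonsingular matrices, a standard $L^2$ argument then gives geometric convergence. This does not suffice here, because the moments of a sum involve repeated indices and hence singular matrices.

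Our main result, Theorem~\ref{t:mom}, extends (\ref{zw}) to all orders and all correlation matrices, with a uniform error bound. Theorem~\ref{t:sharp} shows that its scale and its two-sided rate are optimal. Theorem~\ref{t:cdf} extends the expansion to the null distribution.

What one would most like is a method that returns the test $p$-value itself, with a small relative error, for any $\Sigma$ and any level, in polynomial time. Direct simulation needs on the order of $1/p$ draws. Adaptive importance sampling performs well in examples (Shi et al., 2019). Guarantees are known for other problems, such as Gaussian maxima (Adler et al., 2012) and exponential integrals of sparsely dependent Lipschitz functions (Barvinok, 2026). Theorem~\ref{t:hard} shows that the desired method does not exist for the GFisher unless NP-hard problems are tractable. Theorem~\ref{t:alg} shows that it does exist for one-sided inputs with nonnegative correlations.

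Section~\ref{s:gf} fixes notation. Section~\ref{s:exact} presents the exact series, and Section~\ref{s:small} treats small $p$-values. Sections~\ref{s:disc} and \ref{s:conc} discuss and summarize the results. All proofs are in the Supplementary Material.

\section{The GFisher}\label{s:gf}

Let $g_d(z)=F_d^{-1}(F(z))$ for real $d>0$. Given weights $w_i\ge0$, not all zero, the GFisher statistic and its test $p$-value at an observed value $t$ are
\[
T=\sum_{i=1}^n w_iT_i,\qquad T_i=g_{d_i}(Z_i),\qquad p(t)=\P(T>t).
\]
Fisher's statistic has $d_i=2$ and $w_i=1$. Good's statistic allows general weights, and Lancaster's allows general $d_i$. For two-sided inputs with $d_i=1$ we have $T_i=Z_i^2$. In that case $T$ is a quadratic form, and $p(t)$ reduces to a univariate integral (Imhof, 1961).

Throughout, (\ref{gmm}) and (\ref{sides}) are assumed, $\|\cdot\|$ is the spectral norm, and $\lambda_{\max}$, $\lambda_{\min}$ are extreme eigenvalues.

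\section{Exact calculation methods}\label{s:exact}

\subsection{Calculating joint moments}

For a scale $c>0$, define the univariate integrals
\[
J_i(k)=c^{-k/2}\int g_{d_i}(\sqrt c\,z)H_k(z)\phi(z)\,dz .
\]
Fix indices $i_1,\dots,i_m$, with repetitions allowed, and let $R=(r_{ab})$ be the correlation matrix of $(Z_{i_1},\dots,Z_{i_m})$. Put
\[
B=R-cI,\qquad q=\|B\|/c .
\]
Expand $(x'Bx/2)^k/k!$ into monomials and replace each $\prod_a x_a^{k_a}$ by $\prod_aJ_{i_a}(k_a)$. The result is
\begin{equation}\label{Sk}
S_k=\sum\ \prod_{a<b}\frac{r_{ab}^{k_{ab}}}{k_{ab}!}\ \prod_{a=1}^m\frac{\{(1-c)/2\}^{k_{aa}}}{k_{aa}!}\,J_{i_a}\Big(2k_{aa}+\sum_{b\ne a}k_{ab}\Big),
\end{equation}
where the sum is over symmetric arrays of nonnegative integers with $\sum_{a\le b}k_{ab}=k$.

\begin{theorem}\label{t:mom}
Let $m\ge2$ and $c\ge\max\{1,\lambda_{\max}(R)/2\}$. The choice $c=m/2$ is admissible for every $R$. Then
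\[
\E(T_{i_1}\cdots T_{i_m})=\sum_{k=0}^\infty S_k,
\qquad
\sum_{k>K}|S_k|\le C\min\{q^K,\eps_K\}\quad(K\ge1),
\]
where, with $d^*=\max_a d_{i_a}$,
\[
\eps_K=e^{-b\sqrt K}\ \text{ (one-sided)},\qquad \eps_K=K^{-1/2-2/d^*}\ \text{ (two-sided)}.
\]
The constants $C,b>0$ depend only on $m$, $c$ and the degrees of freedom, and not on $R$.
\end{theorem}

For $m=2$ and $c=1$ we get $J_i=I_i$ and $S_k=\sigma_{ij}^kI_i(k)I_j(k)/k!$. Thus (\ref{zw}) is the first case of the theorem, which also supplies its truncation error. At any order $m$, the terms $S_0,\dots,S_K$ need only $2K+1$ integrals for each distinct $d_i$.

\begin{corollary}\label{c:mom}
Let $\sum_iw_i=n$, let the $d_i$ lie in a fixed finite set, and take $c=m/2$. Let $S^\circ_k(i_1,\dots,i_m)$ be (\ref{Sk}) with each $J_i(0)$ replaced by $J_i(0)-d_i$. For every $\Sigma$,
\[
\Big|\E(T-\E T)^m-\sum_{i_1,\dots,i_m}w_{i_1}\cdots w_{i_m}\sum_{k\le K}S_k^\circ(i_1,\dots,i_m)\Big|\le Cn^m\eps_K ,
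\]
where $\eps_K$ is taken with $d^*=\max_id_i$.
\end{corollary}

The cases $m=3,4$ give the skewness and kurtosis for both types of input, without simulation and without requiring integer $d_i$. For one-sided inputs, an error $\eps$ in the central moments is reached with $K=O(\log^2(n/\eps))$.

\subsection{Optimality of the scale and the rate}

\begin{theorem}\label{t:sharp}
Let $m\ge2$, and let the inputs be two-sided with a common $d$ such that $1/d$ is not an integer.
\begin{enumerate}
\item[(i)] If all off-diagonal entries of $R$ equal $\rho\in(0,1]$ and $\lambda=1+(m-1)\rho>2c$, then $\limsup_k|S_k|^{1/k}=\lambda/c-1>1$.
\item[(ii)] If $c\ge1$, $r_{12}=1$ and all other correlations vanish, then $\sum_{k>K}S_k$ is not $o(K^{-1/2-2/d})$.
\end{enumerate}
\end{theorem}

By (i), for any $c<m/2$ the series diverges at some nonsingular $R$. The Kibble--Slepian expansion is the case $c=1$. For two-sided Fisher summands it diverges at $m=3$ when $\rho>1/2$, and at $m=4$ when $\rho>1/3$. By (ii), the exponent in Theorem~\ref{t:mom} is exact at every order.

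\subsection{Calculating the null distribution}

Now let $B=\Sigma-cI$ and $q=\|B\|/c$. Let $\omega_{i,k}$ be the image of the signed measure $c^{-k/2}H_k(z)\phi(z)\,dz$ under $z\mapsto w_ig_{d_i}(\sqrt c\,z)$. Define $S_k(t)$ from $(x'Bx/2)^k/k!$ by replacing each $\prod_ix_i^{k_i}$ with $(\omega_{1,k_1}*\cdots*\omega_{n,k_n})((t,\infty))$.

\begin{theorem}\label{t:cdf}
Let $c\ge\lambda_{\max}(\Sigma)/2$. Then $\sum_k\tau^kS_k(t)\to p(t)$ uniformly in $t$ as $\tau\uparrow1$. If $q<1$, then
\[
\sup_t\Big|p(t)-\sum_{k\le K}S_k(t)\Big|\le q^{(K+1)/2}(1-q)^{-n/4}.
\]
\end{theorem}

This is where the standard $L^2$ argument applies. If $\Sigma$ has condition number $\kappa<\infty$, the choice $c=(\lambda_{\max}+\lambda_{\min})/2$ gives $q=(\kappa-1)/(\kappa+1)$. The relative error is then at most $\eps$ as soon as
\[
K\ge\kappa\Big\{\frac n4\log\kappa+\log\frac1{\eps\,p(t)}\Big\}.
\]
At most $\binom{n+2K}{n}$ convolutions occur. For bounded $\kappa$ and $\log\{1/(\eps p(t))\}=O(n)$, this number is $e^{O(n)}$. The next section shows that an exponential cost cannot be expected to disappear.

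\section{Accuracy at small significance levels}\label{s:small}

\subsection{Arbitrary correlations}

The gap exponential time hypothesis, Gap-ETH (Dinur, 2016; Manurangsi and Raghavendra, 2017), concerns 3-CNF formulas with $N$ variables and $O(N)$ clauses. It asserts that, for some $\delta>0$, no randomized algorithm with running time $2^{o(N)}$ can separate satisfiable formulas from those in which every assignment violates a fraction $\delta$ of the clauses.

\begin{theorem}\label{t:hard}
Fix $d\ge1$ and the type of input, excluding two-sided inputs with $d=1$. Let $d_i=d$ and $w_i=1$. There are constants $0<a_1<a_2$ and $C$ such that, given rational $\Sigma$ and $t$, it is NP-hard to distinguish
\[
p(t)\ge e^{-a_1n}\qquad\text{from}\qquad p(t)\le e^{-a_2n}.
\]
This holds even if $\Sigma$ has at most $C$ nonzero entries per row and all its eigenvalues lie in $[1/2,C]$. Under Gap-ETH the two cases cannot be distinguished in time $e^{o(n)}$.
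\end{theorem}

The theorem covers Fisher's own statistic with either type of input. Unless $\mathrm P=\mathrm{NP}$, no formula that can be evaluated in polynomial time approximates $p(t)$ within a factor $e^{o(n)}$. By Corollary~\ref{c:mom}, this applies to any efficiently computable fit based on a fixed number of moments. Under Gap-ETH, a factor $2$ approximation cannot be obtained in time $n^{O(1)}p(t)^{-o(1)}$, since such an algorithm would finish in time $e^{o(n)}$ whenever $p(t)\ge e^{-a_1n}$. The worst-case cost $1/p$ of simulation can therefore be improved only in its exponent.

The proof encodes MAX-CUT in the two wells of a local potential, an idea familiar from spin systems (e.g., Sly, 2010).

\subsection{Nonnegative correlations}

The next result is stated in the real-number model. Arithmetic, evaluation of elementary functions and of $g_d$ and $g_d'$, and drawing a normal or uniform variable each count as one operation. An eigendecomposition is counted at polynomial cost.

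\begin{theorem}\label{t:alg}
Let the inputs be one-sided, let the $d_i$ lie in a fixed finite subset of $[1,\infty)$, and suppose that all $\sigma_{ij}\ge0$. There is a randomized algorithm that, for any weights, $t\ge0$ and $\eps\in(0,1)$, returns $\hat p$ with
\[
\P\big(|\hat p/p(t)-1|\le\eps\big)\ge3/4
\]
using a number of operations polynomial in $n$, $1/\eps$ and $\log(1/p(t))$.
\end{theorem}

No condition is placed on the rank, sparsity or strength of the correlations. The algorithm combines exponential tilting (Siegmund, 1976) with annealed log-concave sampling (Lov\'asz and Vempala, 2006). The new ingredients are that $g_d''\le2$, which keeps the tilted laws log-concave, and that nonnegative correlations allow these laws to reach every threshold $t$.

\section{Discussion}\label{s:disc}

Several questions remain. Corollary~\ref{c:mom} still sums over $n^m$ tuples, and optimality in Theorem~\ref{t:sharp} is proved only for two-sided inputs. Theorems~\ref{t:hard} and \ref{t:alg} do not cover $d<1$. The hard instances contain negative correlations, so the complexity of two-sided inputs with nonnegative correlations is open. Theorem~\ref{t:hard} is a worst-case statement about levels that decrease with $n$, and it does not conflict with good performance of moment methods at a fixed level. Finally, we have not optimized the constants or the polynomial running time, and we report no numerical study.

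\section{Conclusion}\label{s:conc}

The covariance formula for the GFisher is the first member of a family of exact series that covers all joint moments under all correlation matrices. For $d\ge1$, calculating small test $p$-values with a guaranteed relative error is NP-hard outside the quadratic case. It becomes tractable for one-sided inputs with nonnegative correlations.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

Constants denoted by $C$ may change from line to line. For complex vectors, $\zeta'$ is the transpose without conjugation.

\subsection*{S1. Regularity of the transformation}

Write $g=g_d$, $\beta=2/d$, $f(z)=g(z)/(2\cosh z)$ and $\hat f(u)=(2\pi)^{-1}\int e^{-\ii uz}f(z)\,dz$.

\begin{lemma}\label{l:reg}
(a) For large real $x$, $g$ extends analytically to $|z-x|\le1$. Uniformly on this disc, as $x\to\infty$,
\[
g(z)=z^2+2(d-1)\log z+\mathrm{const}+o(1).
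\]
For one-sided inputs with $d=1$ the constant is $2\log2$.

(b) For one-sided inputs, $g$ extends in the same way as $x\to-\infty$, with $\log g(z)=-\{z^2+2\log(-z)\}/d+\mathrm{const}+o(1)$.

(c) For one-sided inputs, $|\hat f(u)|\le Ce^{-b_0|u|}$ for some $b_0>0$. For two-sided inputs, $|\hat f(u)|\le C(1+|u|)^{-1-\beta}$, and if $1/d$ is not an integer then $|u|^{1+\beta}\hat f(u)\to\gamma\ne0$ as $|u|\to\infty$.
\end{lemma}

\noindent{\it Proof.} Let $\Lambda_d=-2\log(1-F_d)$. The identity
\[
1-F_d(y)=\frac{y^{d/2-1}e^{-y/2}}{2^{d/2}\Gamma(d/2)}\int_0^\infty(1+s/y)^{d/2-1}e^{-s/2}\,ds
\]
shows that $\Lambda_d$ is analytic for $\Re y>0$ and $|y|$ large, with $\Lambda_d(y)=y-(d-2)\log y+c_d+o(1)$. For $z>0$, the value $y=g(z)$ solves $\Lambda_d(y)=\Lambda_1(z^2)+c_0$, where $c_0=2\log2$ for one-sided and $c_0=0$ for two-sided inputs. On $|z-x|\le1$ the right side is $x^2+O(x)$. By Rouch\'e's theorem there is exactly one root in $|y-x^2|<x^2/2$, and it is simple. The root is therefore analytic in $z$, real for real $z$, and equal to $x^2+O(x)$. Substituting it into the equation gives (a).

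Next, $F_d(y)=y^{d/2}e_d(y)$ with $e_d$ entire and $e_d(0)>0$. Hence $F_d^{-1}(p)=\psi(p^\beta)$ for small $p$, where $\psi$ is analytic at $0$, $\psi(0)=0$ and $\psi'(0)>0$. Since $\Phi(z)=\frac12e^{-\Lambda_1(z^2)/2}$ for $z<0$, part (b) follows.

The one-sided $g$ is real analytic, so by (a) and (b) it is analytic and $O(1+|z|^2)$ in a horizontal strip. Shifting the contour gives the exponential bound on $\hat f$.

The two-sided $g$ is even and equals $\psi(|z|^\beta e_1(z^2)^\beta)$ near $0$. Thus $f$ has a convergent expansion $\sum_{k\ge1,l\ge0}c_{kl}|z|^{k\beta+2l}$ there, with $c_{10}>0$. Together with (a) and Cauchy's estimates, this gives
\begin{equation}\label{symb}
|f^{(j)}(z)|\le C_j|z|^{\beta-j}e^{-|z|/2}\qquad(z\ne0,\ j\ge0).
\end{equation}
Split $f$ by a smooth cutoff at $|z|\asymp1/|u|$. Bound the inner part directly and integrate the outer part by parts $j>\beta+1$ times. Both contribute $O(|u|^{-1-\beta})$ to $\hat f(u)$. The function $f-c_{10}|z|^\beta e^{-|z|}$ satisfies (\ref{symb}) with $\beta$ replaced by $\min(2\beta,\beta+1)$, so its transform is $o(|u|^{-1-\beta})$. Finally, the transform of $|z|^\beta e^{-|z|}$ is
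\[
\pi^{-1}\Gamma(1+\beta)\,\Re(1+\ii u)^{-1-\beta}=\{-\pi^{-1}\Gamma(1+\beta)\sin(\pi/d)+o(1)\}\,|u|^{-1-\beta}.\qquad\square
\]

\subsection*{S2. Proof of Theorem~\ref{t:mom} and Corollary~\ref{c:mom}}

We write each transformation as a superposition of exponentials, a common device for Gaussian moments (e.g., Xu, 2018). Let $f_a$ correspond to $d_{i_a}$. Fourier inversion gives
\[
g_{d_{i_a}}(z)=\sum_{s=\pm1}\int e^{(s+\ii u)z}\hat f_a(u)\,du .
\]
Put $\zeta=s+\ii u$ with $s\in\{\pm1\}^m$ and $u\in\mathbb R^m$. Let $\int\cdot\,d\nu$ denote summation over $s$ and integration against $\prod_a\hat f_a(u_a)\,du$. By Lemma~\ref{l:reg}(c), $\nu$ has finite total variation $\|\nu\|$. For $\xi\sim N(0,1)$ and complex $y$, we have $c^{-k/2}\E\{e^{y\sqrt c\,\xi}H_k(\xi)\}=y^ke^{cy^2/2}$. Fubini's theorem therefore gives
\begin{equation}\label{rep}
\E\prod_aT_{i_a}=\int e^{\zeta'R\zeta/2}\,d\nu,\qquad
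S_k=\int e^{c\zeta'\zeta/2}\frac{(\zeta'B\zeta/2)^k}{k!}\,d\nu .
\end{equation}
Moreover,
\begin{equation}\label{basic}
|e^{c\zeta'\zeta/2}|=e^{c(m-|u|^2)/2},\qquad|\zeta'B\zeta|\le qc(m+|u|^2).
\end{equation}
The hypothesis on $c$ implies $q\le1$. Hence the sum over $k$ of the absolute integrands is at most $e^{cm}$, and $\sum_{k>K}|S_k|\le q^{K+1}e^{cm}\|\nu\|$. This proves the identity and the geometric bound.

For the uniform bound, let $y=\max(|u'Bu|,c|u|^2/2)$. We have $|s'Bs|\le cm$ and $4(s'Bu)^2\le4c^2m|u|^2\le8cmy$. Therefore
\[
|\zeta'B\zeta|^2=(s'Bs-u'Bu)^2+4(s'Bu)^2\le(y+5cm)^2 .
\]
Let $N_u$ be a Poisson variable with mean $(y+5cm)/2$. Then
\begin{equation}\label{poi}
\sum_{k>K}|S_k|\le2^me^{3cm}\int e^{-(c|u|^2-y)/2}\,\P(N_u>K)\prod_a|\hat f_a(u_a)|\,du .
\end{equation}
Here $c|u|^2-y$ is the minimum of $u'Mu$ over $M\in\{R,\,2cI-R,\,cI/2\}$. Each such $M$ is positive semidefinite, with diagonal entries at least $1/2$ and all entries at most $2c$ in absolute value.

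We may assume $K\ge10cm$. Put $r=\{K/(2c)\}^{1/2}$. If $|u|\le r$, then $\E N_u\le K/2$, and Chernoff's bound gives $\P(N_u>K)\le e^{-K/6}$. For one-sided inputs, the region $|u|>r$ contributes at most $Ce^{-b_0r/2}$, with $b_0$ the smallest of the constants in Lemma~\ref{l:reg}(c). This finishes the one-sided case.

For two-sided inputs, let $\beta=2/d^*$. Since $r^{-1-2\beta}\asymp K^{-1/2-\beta}$, it suffices to prove, for each of the three matrices, that
\begin{equation}\label{two}
\int_{|u|>r}e^{-u'Mu/2}\prod_a(1+|u_a|)^{-1-\beta}\,du\le Cr^{-1-2\beta}.
\end{equation}
Some coordinate, say $u_1$, exceeds $r/\sqrt m$ in absolute value. We use $u'Mu\ge(Mu)_1^2/M_{11}$ and put $\delta=1/(8cm^{3/2})$. Where all other coordinates are at most $\delta r$ in absolute value, $|(Mu)_1|\ge r/(4\sqrt m)$, and the contribution is exponentially small in $r^2$. Where $|u_a|>\delta r$ for some $a\ne1$, we bound $(1+|u_1|)^{-1-\beta}$ by $Cr^{-1-\beta}$. The integral of $e^{-(Mu)_1^2/(2M_{11})}$ over $u_1$ is at most $C$, and the integral over $u_a$ is at most $Cr^{-\beta}$. The other coordinates contribute a constant. This proves (\ref{two}).

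The transform of $1/\cosh z$ decays exponentially, so the same proof applies to the centered functions $g_{d_i}-d_i$. Centering changes only $J_i(0)$. Summing over the tuples gives Corollary~\ref{c:mom}. \hfill$\square$

\subsection*{S3. Proof of Theorem~\ref{t:sharp}}

Let $D(\tau)=cI+\tau B$. By (\ref{rep}) and (\ref{basic}), for $|\tau|<1/q$,
\[
\Psi(\tau):=\sum_kS_k\tau^k=\int e^{\zeta'D(\tau)\zeta/2}\,d\nu .
\]
In case (i), $q=\lambda/c-1$, and we put $\ell=m$, $v=(1,\dots,1)'/\sqrt m$ and $\tau_0=-1/q$. In case (ii), $q=1$, and we put $\ell=2$, $v=(1,-1,0,\dots,0)'/\sqrt2$ and $\tau_0=1$. In both cases $Bv=-(c/\tau_0)v$, and $D(\tau_0)$ is positive definite on $v^\perp$.

Let $\tau=(1-\eps)\tau_0$, so that $D(\tau)v=c\eps v$. Fix an integer $N>\ell(1+\beta)/2$. We claim that, as $\eps\downarrow0$,
\begin{equation}\label{blow}
\Psi^{(N)}(\tau)\sim A\,\eps^{\{\ell(1+\beta)-1\}/2-N},\qquad A\ne0 .
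\end{equation}
In $\Psi^{(N)}(\tau)=\int(\zeta'B\zeta/2)^Ne^{\zeta'D(\tau)\zeta/2}d\nu$, substitute $u=\eps^{-1/2}yv+u_\perp$. Here $\perp$ denotes projection on $v^\perp$. For $y\ne0$,
\[
\eps\,\zeta'B\zeta\to cy^2/\tau_0,\qquad \zeta'D(\tau)\zeta\to-cy^2+\zeta_\perp'D(\tau_0)\zeta_\perp,
\]
and $\hat f(u_a)\sim\gamma(|y|/\sqrt{\ell\eps})^{-1-\beta}$ for $a\le\ell$. For such $a$,
\[
1+|y|/\sqrt{\ell\eps}\le(1+|u_a|)(1+|u_\perp|).
\]
After multiplication by $\eps^{N-\ell(1+\beta)/2}$, the integrand is therefore bounded by a fixed polynomial in $|y|$ and $|u_\perp|$ times $e^{-c'(y^2+|u_\perp|^2)}$, for some $c'>0$. Dominated convergence gives (\ref{blow}) with $A=A_1A_2$, where
\begin{align*}
A_1&=\gamma^\ell\int\Big(\frac{cy^2}{2\tau_0}\Big)^N\Big(\frac{|y|}{\sqrt\ell}\Big)^{-\ell(1+\beta)}e^{-cy^2/2}\,dy\ne0,\\
A_2&=\sum_s\int_{v^\perp}e^{\zeta_\perp'D(\tau_0)\zeta_\perp/2}\prod_{a>\ell}\hat f(u_a)\,du_\perp .
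\end{align*}
The integral $A_2$ factors. The first $\ell$ coordinates give a Gaussian integral, which is positive and independent of $s$ by a contour shift. In case (ii), each remaining coordinate gives $\E g(Z_1)=d$. Hence $A_2>0$, and the claim follows.

In case (i), (\ref{blow}) shows that $\tau_0$ is a singularity of $\Psi$. The radius of convergence is thus exactly $1/q$.

In case (ii), suppose that $e_K=\sum_{k>K}S_k=o(K^{-1/2-\beta})$, and let $G(\tau)=\sum_Ke_K\tau^K$. Then $G^{(j)}(\tau)=o(\eps^{\beta-1/2-j})$ for $j=N-1,N$. Since $\Psi(1)-\Psi(\tau)=(1-\tau)G(\tau)$, we obtain
\[
\Psi^{(N)}=NG^{(N-1)}-\eps G^{(N)}=o(\eps^{\beta+1/2-N}).
\]
This contradicts (\ref{blow}) with $\ell=2$. \hfill$\square$

\subsection*{S4. Proof of Theorem~\ref{t:cdf}}

Let $\xi\sim N(0,I_n)$. Form $L_k(\xi)$ from $(x'Bx/2)^k/k!$ by replacing $\prod_ix_i^{k_i}$ with $\prod_ic^{-k_i/2}H_{k_i}(\xi_i)$. The $L_k$ are orthogonal, and $S_k(t)=\E(1_AL_k)$ for the event $A=\{\sum_iw_ig_{d_i}(\sqrt c\,\xi_i)>t\}$.

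For $0\le\tau q<1$, let $\mathcal L_\tau$ be the density of $N(0,I+\tau B/c)$ with respect to $N(0,I)$. Gaussian integration gives
\[
\E\mathcal L_\tau^2=\det(I-\tau^2B^2/c^2)^{-1/2},\qquad\E\big(\mathcal L_\tau e^{x'\xi-|x|^2/2}\big)=e^{\tau x'Bx/(2c)}.
\]
The second identity identifies the Hermite coefficients, so $\mathcal L_\tau=\sum_k\tau^kL_k$ in $L^2$. Consequently $\sum_k\tau^kS_k(t)$ is the tail probability of $T$ when $Z\sim N(0,(1-\tau)cI+\tau\Sigma)$.

This law converges to $N(0,\Sigma)$ as $\tau\uparrow1$. The limiting $T$ has no atoms. Indeed, on the range of $\Sigma$ it is a nonconstant real analytic function in the one-sided case, and it is strictly increasing along almost every ray in the two-sided case. P\'olya's theorem gives the uniform convergence.

If $0<q<1$, the choice $\tau^2=1/q$ yields $\sum_{k>K}\E L_k^2\le q^{K+1}(1-q)^{-n/2}$. The Cauchy--Schwarz inequality at $\tau=1$ completes the proof. The case $q=0$ is trivial. \hfill$\square$

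\subsection*{S5. Proof of Theorem~\ref{t:hard}}

We use the following result (Papadimitriou and Yannakakis, 1991; Arora et al., 1998). There are constants $\Delta$ and $\gamma_0>0$ such that, given a graph with $N$ vertices, edge set $\mathcal E$ and maximum degree at most $\Delta$, and an integer $k_0\le|\mathcal E|$, it is NP-hard to distinguish a maximum cut of size at least $k_0$ (YES) from one of size at most $k_0-\gamma_0N$ (NO). The reductions from gap 3-SAT have linear size, so under Gap-ETH this cannot be done in time $e^{o(N)}$. All constants below depend only on $d$ and the type of input.

\medskip\noindent{\it Step 1: a double well.} For $\eta_0\sim N(0,1)$, let
\[
\bar g(x)=\tfrac12\E\{g(x+\eta_0)+g(-x+\eta_0)\}-d .
\]
This function is smooth and even, and $\bar g(0)=0$. Lemma~\ref{l:reg} and Cauchy's estimate give $|g'(z)|\le C|z|$ for $|z|\ge1$, whence
\begin{equation}\label{inc}
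|g(x+y)-g(x)|\le C(1+|x|)(1+|y|)+Cy^2 .
\end{equation}
In particular $|\bar g'(x)|\le C(1+|x|)$, because $\frac{d}{dx}\E g(x+\eta_0)=\E[\eta_0\{g(x+\eta_0)-g(x)\}]$.

Let $\kappa_0=1$ for two-sided and $\kappa_0=1/2$ for one-sided inputs. By Lemma~\ref{l:reg}, $h(x)=\bar g(x)-\kappa_0x^2$ is $O(\log(2+|x|))$. As $x\to\infty$, $h(x)\to\infty$ if $d>1$, and $h(x)\to\log2-1/2>0$ in the one-sided case with $d=1$. Hence $\max_x\{h(x)-\delta x^2\}$ is positive for small $\delta>0$. This maximum is convex in $\delta$, and every maximizer $x$ provides the subgradient $-x^2$. Choose a small $\delta$ at which it is differentiable. The maximizers are then exactly $\pm x_0$ for some $x_0>0$. With $\kappa=\kappa_0+\delta$, the function
\[
V(x)=\bar g(x_0)-\bar g(x)+\kappa(x^2-x_0^2)
\]
is nonnegative, vanishes only at $\pm x_0$, and grows quadratically.

\medskip\noindent{\it Step 2: an optimization problem.} Choose an integer $s$ with $e_0=\bar g(2sx_0)>0$, and put $\gamma_1=e_0\gamma_0/8$. By continuity at the four points $(\pm x_0,\pm x_0)$ and quadratic growth, there is an integer $L$ such that, for all real $x,y$,
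\[
\bar g(s(x-y))\le e_01\{\operatorname{sgn}x\ne\operatorname{sgn}y\}+e_0\gamma_0/\Delta+(L/\Delta)\{V(x)+V(y)\},
\]
where $\operatorname{sgn}0=1$. For $x\in\mathbb R^N$ define
\[
U(x)=L\sum_v\bar g(x_v)+\sum_{uv\in\mathcal E}\bar g(s(x_u-x_v)),\qquad U^*=LN\bar g(x_0)+e_0k_0 .
\]
In the YES case, $U(x^*)\ge U^*$ for some $x^*\in\{\pm x_0\}^N$. In the NO case, we sum the preceding inequality over the edges. The terms in $V$ are absorbed by the vertex terms, leaving
\[
U(x)\le U^*-4\gamma_1N+L\kappa(|x|^2-Nx_0^2).
\]
Thus, with $\gamma_2=\gamma_1/(L\kappa)$, we have $U\le U^*-3\gamma_1N$ on the ball $\mathcal B=\{|x|^2\le N(x_0^2+\gamma_2)\}$.

\medskip\noindent{\it Step 3: the correlation matrix.} Let $\mathbf e_v$ be the coordinate vectors. Form a list $\mathcal A$ containing $L$ copies of each of $\pm\mathbf e_v$ and one copy of each of $\pm s(\mathbf e_u-\mathbf e_v)$, $uv\in\mathcal E$. Add zero vectors until its length is $(2L+\Delta)N$. For a small rational $\eta>0$ and a large integer $M$, put
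\[
Z_{a,l}=a'X+(1-\eta^2|a|^2)^{1/2}\xi_{a,l}\qquad(a\in\mathcal A,\ 1\le l\le M),
\]
where $X\sim N(0,\eta^2I_N)$ and the $\xi_{a,l}\sim N(0,1)$ are all independent. Then $n=M(2L+\Delta)N$. The matrix $\Sigma$ is rational and has a bounded number of nonzero entries per row. Its eigenvalues are therefore bounded, and they are at least $1-2s^2\eta^2\ge1/2$.

On $\mathcal B$ we have $\sum_a\{1+(a'x)^2\}\le CN$. Also $g(\mu+z)\le C(1+\mu^2)(1+z^2)$. Comparing the noise densities with $\phi$ gives
\begin{equation}\label{cm}
\E(T\mid X=x)=nd+2MU(x)+o(1)MN\qquad(\eta\to0),
\end{equation}
uniformly in $x\in\mathcal B$, $M$ and the graph.

Let $Y$ be a summand of $T$ centered conditionally on $X=x$, and let $\mu=a'x$. By (\ref{inc}), $|Y|\le C(1+|\mu|)(1+|\xi_{a,l}|)+C\xi_{a,l}^2$. For $|\theta|$ below a fixed constant,
\[
\E e^{\theta Y}\le1+\theta^2\E(Y^2e^{|\theta Y|})\le1+C\theta^2(1+\mu^2)e^{C\theta^2(1+\mu^2)}\le e^{2C\theta^2(1+\mu^2)}.
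\]
Chernoff's bound now gives a constant $c_1>0$, independent of $\eta$ and $M$, such that
\begin{equation}\label{conc}
\P\big(|T-\E(T\mid X)|\ge\gamma_1MN\mid X=x\big)\le2e^{-c_1MN}\qquad(x\in\mathcal B).
\end{equation}

\medskip\noindent{\it Step 4: the two cases.} Take a rational $t$ within $\gamma_1MN$ of $nd+2MU^*-3\gamma_1MN$. Fixed rational approximations of the constants suffice to compute it.

In the YES case, consider the event $|X-x^*|^2\le2\eta^2N$. By symmetry of the ball and Jensen's inequality, its probability is at least
\[
e^{-|x^*|^2/(2\eta^2)}\,\P(\chi_N^2\le2N)\ge\tfrac12e^{-Nx_0^2/(2\eta^2)}.
\]
For small $\eta$ this event implies $X\in\mathcal B$. Since $|\nabla U|\le C\sqrt N$ on $\mathcal B$, it also implies $U(X)\ge U^*-C\eta N$. By (\ref{cm}), $\E(T\mid X)\ge t+\gamma_1MN$ on the event when $\eta$ is small. For large $N$, (\ref{conc}) then gives
\[
p(t)\ge\tfrac14e^{-Nx_0^2/(2\eta^2)}.
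\]

In the NO case, $\E(T\mid X)\le t-\gamma_1MN$ whenever $X\in\mathcal B$. We use $\P(\chi_N^2>Ny)\le e^{-N(y-1-\log y)/2}$ for $y>1$ to bound $\P(X\notin\mathcal B)$. For small $\eta$ this gives
\[
p(t)\le e^{-N(x_0^2+\gamma_2/2)/(2\eta^2)}+2e^{-c_1MN}.
\]
Fix $\eta$, and then fix $M\ge(x_0^2+\gamma_2)/(2c_1\eta^2)$. The exponents in the two cases differ by a positive multiple of $N$, and $n/N$ is constant. Both hardness claims follow. \hfill$\square$

\subsection*{S6. Proof of Theorem~\ref{t:alg}}

\begin{lemma}\label{l:curv}
For one-sided inputs and $d\ge1$, we have $-C\le g''\le2$, $g'(z)\ge2z$ and $g'^2\le4g$.
\end{lemma}

\noindent{\it Proof.} By Lemma~\ref{l:reg} and Cauchy's estimates, $g''\to0$ at $-\infty$, while $g''\to2$ and $g'(z)-2z\to0$ at $+\infty$. In particular $g''$ is bounded. Differentiating $F_d(g)=\Phi$ gives
\begin{equation}\label{ode}
\log g'=\mathrm{const}-z^2/2+g/2-(d/2-1)\log g .
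\end{equation}

We first show that $s=\log g$ is concave. Here $s'>0$. Put $\omega=s''/s'$ and $Q=gs'^2$. By Lemma~\ref{l:reg}, $\omega\to0$ at $\pm\infty$. From (\ref{ode}),
\[
\omega=-z+\tfrac12(g-d)s',\qquad\omega'=-1+\tfrac12Q+\omega(\omega+z),\qquad Q'=Q(s'+2\omega).
\]
At a positive maximum of $\omega$ we would have $\omega'=0$ and $\omega''=Q'/2+\omega>0$, which is impossible. Hence $s''\le0$.

Let $Y=\sup g''$. Since $0\le g(z+y)\le g(z)+g'(z)y+Yy^2/2$ for all $y$, we have $g'^2\le2Yg$. Suppose $Y>2$. The supremum is then attained, and $g'''=0$ at that point. Differentiating (\ref{ode}) twice gives
\[
(d/2-1)s''=Y/2-1+Y^2/g'^2>Y/(2g).
\]
For $d\ge2$ the left side is at most $0$. For $1\le d<2$ it equals $(1-d/2)(g'^2-Yg)/g^2\le Y/(2g)$. Both are contradictions, so $Y=2$ and $g'^2\le4g$. Finally, $g'(z)-2z$ is nonincreasing with limit $0$. \hfill$\square$

\medskip
We use three known facts about a law $\mu\propto e^{-U}$ on $\mathbb R^n$ with $\kappa I\preceq\nabla^2U\preceq CI$.
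\begin{enumerate}
\item[(F1)] $\Var_\mu\varphi\le\kappa^{-1}\E_\mu|\nabla\varphi|^2$ (Brascamp and Lieb, 1976).
\item[(F2)] If $\mu(A)=\Phi(y)$, then the $r$-neighborhood of $A$ has measure at least $\Phi(y+r\sqrt\kappa)$ (Bakry and Ledoux, 1996).
\item[(F3)] After locating the mode by gradient descent, one can sample from $\mu$ within total variation $\delta$ in time polynomial in $n$, $C/\kappa$ and $\log(1/\delta)$ (Dwivedi et al., 2019).
\end{enumerate}

\noindent{\it Step 1: tilted laws.} Write $Z_i=a_i'\xi$, where $\xi\sim N(0,I_n)$ and the $a_i'$ are the rows of $\Sigma^{1/2}$. Regard $T$ as a function of $\xi$. Rescale the weights and $t$ so that $A=\sum_iw_ia_ia_i'$ has norm $1$. Then $w_i\le1$ and $\E T\le Cn$. Lemma~\ref{l:curv} gives
\[
-CI\preceq\nabla^2T\preceq2I,\qquad|\nabla T|^2\le\sum_iw_ig_{d_i}'(a_i'\xi)^2\le4T .
\]
Thus $\sqrt T$ is $1$-Lipschitz, and Gaussian concentration gives $t\le2\E T+4\log(1/p(t))$. It is therefore enough to run in time polynomial in $n$, $t$ and $1/\eps$.

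Put $\kappa=1/\{4(1+t)\}$ and $\theta_*=(1-\kappa)/2$. For $0\le\theta\le\theta_*$, let $M(\theta)=\E e^{\theta T}$, and let $\mu_\theta$ have density $e^{\theta T}/M(\theta)$ with respect to $N(0,I_n)$. Facts (F1)--(F3) apply to every $\mu_\theta$, and the initial gradient for (F3) has norm $O(\sqrt n)$. Let $\pi(\theta)=\mu_\theta(T>t)$. Then $\pi'(\theta)=\Cov_\theta(T,1\{T>t\})\ge0$.

\medskip\noindent{\it Step 2: the tilts reach $t$.} Let $W=\operatorname{diag}(w_i)$. The matrix $W^{1/2}\Sigma W^{1/2}$ has nonnegative entries and norm $1$. By the Perron--Frobenius theorem it has a nonnegative unit eigenvector $y$ with eigenvalue $1$. Then $v=\Sigma^{1/2}W^{1/2}y$ is a unit vector with $Av=v$ and $a_i'v\ge0$ for all $i$. With $x=v'\xi$, Lemma~\ref{l:curv} gives
\[
\partial_vT=\sum_iw_ig_{d_i}'(a_i'\xi)\,a_i'v\ge2\xi'Av=2x .
\]
So $T-x^2$ is nondecreasing in $x$ when the component of $\xi$ orthogonal to $v$ is fixed. In particular $T\ge x^2$ for $x\ge0$. Under $\mu_{\theta_*}$, the conditional density of $x$ relative to $N(0,1/\kappa)$ is proportional to $e^{\theta_*(T-x^2)}$, which is nondecreasing. Hence
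\[
\pi(\theta_*)\ge\mu_{\theta_*}(x>\sqrt t)\ge1-\Phi(\sqrt{t\kappa})\ge1-\Phi(1/2)>0.3 .
\]

\medskip\noindent{\it Step 3: choosing the tilt.} Suppose $\pi(\theta)\le1/2$. Then $\sqrt T$ has a median at most $\sqrt t$, and its variance is at most $1/\kappa$ by (F1). It follows that $\E_\theta T\le2t+3/\kappa$. Applying (F1) again gives $\Var_\theta T\le C(1+t)^2$, so $\pi'(\theta)\le C(1+t)$.

Divide $[0,\theta_*]$ into $O(1+t)$ equal steps of length $h\le1/(1+t)$, so short that $\pi$ increases by at most $0.05$ over any step that starts below $0.25$. Estimate $\pi$ within $0.02$ at successive grid points, and stop at the first point $\theta$ where the estimate is at least $0.2$. Step 2 guarantees that this happens. If $\theta=0$, then $p(t)\ge0.18$ and direct simulation suffices. Otherwise $0.18\le\pi(\theta)\le0.27$.

\medskip\noindent{\it Step 4: estimation.} Write $\theta=Jh$. Then
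\begin{equation}\label{est}
p(t)=e^{-\theta t}\,\E_\theta\big[e^{-\theta(T-t)}1\{T>t\}\big]\Big/\prod_{j=1}^J\E_{jh}\,e^{-hT}.
\end{equation}
Each expectation is that of a variable in $[0,1]$. Each factor in the denominator is at least $0.73e^{-ht}\ge0.73/e$. For the numerator, the $\sqrt\kappa$-neighborhood of $\{T\le t\}$ lies in $\{T\le t+2\}$, because $\sqrt T$ is $1$-Lipschitz. By (F2), $\mu_\theta(t<T\le t+2)\ge\kappa/C$. The expectation in the numerator is thus at least $1/\{C(1+t)\}$.

By Hoeffding's inequality, polynomially many independent samples give all the estimates of Step 3, and give every expectation in (\ref{est}) within relative error $\eps/\{4(J+1)\}$, with total failure probability at most $1/8$. Replacing exact samples by those of (F3), with $\delta$ inverse polynomial, adds at most $1/8$ to the failure probability. The resulting estimate of (\ref{est}) has relative error at most $\eps$. \hfill$\square$

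\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Adler, R.~J., J.~H. Blanchet, and J. Liu (2012). Efficient Monte Carlo for high excursions of Gaussian random fields. {\it Ann. Appl. Probab.} 22, 1167--1214.

Arora, S., C. Lund, R. Motwani, M. Sudan, and M. Szegedy (1998). Proof verification and the hardness of approximation problems. {\it J. ACM} 45, 501--555.

Bakry, D. and M. Ledoux (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. {\it Invent. Math.} 123, 259--281.

Barvinok, A. (2026). Computing Gaussian and exponential integrals in $\mathbb R^n$. arXiv:2606.23556.

Brascamp, H.~J. and E.~H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. {\it J. Funct. Anal.} 22, 366--389.

Brown, M.~B. (1975). A method for combining non-independent, one-sided tests of significance. {\it Biometrics} 31, 987--992.

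Dinur, I. (2016). Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC Report TR16-128.

Dwivedi, R., Y. Chen, M.~J. Wainwright, and B. Yu (2019). Log-concave sampling: Metropolis--Hastings algorithms are fast. {\it J. Mach. Learn. Res.} 20(183), 1--42.

Fisher, R.~A. (1925). {\it Statistical Methods for Research Workers}. Oliver and Boyd.

Harris, B. and A.~P. Soms (1980). The use of the tetrachoric series for evaluating multivariate normal probabilities. {\it J. Multivariate Anal.} 10, 252--267.

Imhof, J.~P. (1961). Computing the distribution of quadratic forms in normal variables. {\it Biometrika} 48, 419--426.

Kibble, W.~F. (1945). An extension of a theorem of Mehler's on Hermite polynomials. {\it Proc. Cambridge Philos. Soc.} 41, 12--15.

Kost, J.~T. and M.~P. McDermott (2002). Combining dependent $p$-values. {\it Statist. Probab. Lett.} 60, 183--190.

Lov\'asz, L. and S. Vempala (2006). Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. {\it Proc. FOCS}, 57--68.

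Lyman, L. (2026). Higher-order moments of correlated multivariate Hermite polynomials. arXiv:2611.32929.

Manurangsi, P. and P. Raghavendra (2017). A birthday repetition theorem and complexity of approximating dense CSPs. {\it Proc. ICALP}.

Papadimitriou, C.~H. and M. Yannakakis (1991). Optimization, approximation, and complexity classes. {\it J. Comput. System Sci.} 43, 425--440.

Royen, T. (1991). Expansions for the multivariate chi-square distribution. {\it J. Multivariate Anal.} 38, 213--232.

Shi, Y. et al. (2019). Accurate and efficient estimation of small $p$-values with the cross-entropy method: applications in genomic data analysis. {\it Bioinformatics} 35; arXiv:1803.03373.

Siegmund, D. (1976). Importance sampling in the Monte Carlo study of sequential tests. {\it Ann. Statist.} 4, 673--684.

Slepian, D. (1972). On the symmetrized Kronecker power of a matrix and extensions of Mehler's formula for Hermite polynomials. {\it SIAM J. Math. Anal.} 3, 606--616.

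Sly, A. (2010). Computational transition at the uniqueness threshold. {\it Proc. FOCS}, 287--296.

Taqqu, M.~S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. {\it Z. Wahrsch. Verw. Gebiete} 40, 203--238.

Xu, W. (2018). Sharp convergence of nonlinear functionals of a class of Gaussian random fields. arXiv:1810.03850.

Zhang, H. and Z. Wu (2020). Accurate $p$-value calculation for generalized Fisher's combination tests under dependence. arXiv:2003.01286.

\endgroup
\end{document}
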